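\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ph}{\mathbf{p}^{\heartsuit}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

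\begin{document}

\title[Cauchy--Riemann systems with fractional regularity data]
{Cauchy--Riemann Systems with Fractional Regularity Data:\\ A Short Proof of the Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amenta and Auscher showed that a solution of the Cauchy--Riemann system $\partial_tF+DBF=0$ which lies in a weighted tent space or $Z$-space, and which decays suitably at infinity, is the semigroup evolution of a trace in a Besov--Hardy--Sobolev space.
We give a short proof of their theorem for its full range of exponents, including the quasi-Banach, $\mathrm{BMO}$ and H\"older cases.

The argument is built on one estimate for the resolvent of $DB$ in polynomially weighted $L^2$ spaces.
It yields the basic properties of the adapted spaces and the bounds for the Cauchy operator.
It also allows the functional calculus to act directly on the slices of a solution, and this reduces the classification to an ordinary differential equation and a Liouville argument for polynomials.
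\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and context}

This paper concerns elliptic systems $\dv A\nabla u=0$ on $\R^{1+n}_+=\{(t,x):t>0,\ x\in\R^n\}$, where $u$ is $\C^m$-valued and $A$ is bounded, accretive and independent of $t$.
The first order approach of Auscher, Axelsson and McIntosh \cite{AAM} turns such a system into an evolution equation $\partial_tF+DBF=0$ for the conormal gradient $F$ of $u$.
To apply it to boundary value problems, one must know that all solutions in a given function space come from the associated semigroup.

In the $L^2$ setting this was proven by Auscher and Axelsson \cite{AAx}.
Data of regularity $0$ and $-1$ with other integrability exponents were treated by Auscher and Stahlhut \cite{AS} and Auscher and Mourgoglou \cite{AM}.
Barton and Mayboroda \cite{BM} studied Besov data of fractional order by layer potentials, assuming De Giorgi--Nash--Moser estimates.
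The classification for fractional regularity, with no such assumption, is the main theorem of the monograph of Amenta and Auscher \cite{AA}.
Our purpose is to prove that theorem in a few pages.

\subsection{Perturbed Dirac operators and Cauchy--Riemann systems}

Write $L^2=L^2(\R^n:\C^{m(1+n)})$, split vectors as $v=(v_\perp,v_\parallel)\in\C^m\oplus\C^{mn}$, and let
\[
D=\begin{bmatrix}0&\dv_x\\-\nabla_x&0\end{bmatrix},\qquad
\HH=\overline{\mathcal R(D)}=\{f\in L^2:\curl_x f_\parallel=0\}.
\]
The orthogonal projection onto $\HH$ is denoted by $\PP$.
Note that $D^2=-\Delta\PP$.
We fix $B\in L^\infty(\R^n:\mathcal L(\C^{m(1+n)}))$ such that $\operatorname{Re}\langle Bf,f\rangle\ge\kappa\nm f_2^2$ for some $\kappa>0$ and all $f\in\HH$.
By a \emph{solution} we mean a function $F\in L^2_{\mathrm{loc}}(\R^{1+n}_+)$ which satisfies
\[
(\mathrm{CR})_{DB}:\qquad \partial_tF+DBF=0,\qquad \curl_xF_\parallel=0
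\]
in the sense of distributions.
Every solution has a representative which is smooth in $t$ with values in $L^2_{\mathrm{loc}}(\R^n)$, and we always use this one.

The operator $DB$ has a bounded $H^\infty$ functional calculus on $\HH$, over a bisector $S_\mu=\{z\ne0:|\arg(\pm z)|<\mu\}$ with $\mu<\pi/2$ (see Section \ref{sec:op}).
Let $\chi^+$ and $\chi^-$ be the indicator functions of the right and left halves of $S_\mu$.
We put $\HH^+=\chi^+(DB)\HH$ and define the \emph{Cauchy operator} by
\[
C^+f(t)=(e^{-tz}\chi^+)(DB)f\qquad(t>0).
\]
For $f\in\HH$ the function $C^+f$ is a solution.

\subsection{Adapted function spaces}

We follow the conventions of \cite{AA}.
An \emph{exponent} $\bp$ is either \emph{finite}, $\bp=(p,\theta)$ with $0<p<\infty$, or \emph{infinite}, $\bp=(\infty,\theta;\alpha)$ with $\alpha\ge0$; in both cases $\theta\in\R$.
We set $\alpha=0$ in the first case and $p=\infty$ in the second, and write
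\[
r=\theta+\alpha,\qquad\gamma=r-n/p.
\]
The exponent $\bp+d$ is obtained by adding $d$ to $\theta$.
When $p>2$, we let $\bp'=(q,-\theta)$ with $1/q=1-1/p+\alpha/n$, and $\ph=\bp'-1$.
These two exponents are finite, and $q<2$.

The letter $X$ stands for either $T$ (tent spaces) or $Z$.
The spaces $X^\bp$ are given by the quasinorms
\begin{align*}
\nm F_{T^\bp}&=\Big\|x\mapsto\Big(\iint_{|x-y|<t}|t^{-\theta}F(t,y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}\Big\|_{L^p(\R^n)}&&(\bp\text{ finite}),\\
\nm F_{T^\bp}&=\sup_{x,R}R^{-\alpha}\Big(R^{-n}\iint_{|x-y|<R-t}|t^{-\theta}F(t,y)|^2\,\frac{dy\,dt}{t}\Big)^{1/2}&&(\bp\text{ infinite}),\\
\nm F_{Z^\bp}&=\Big\|(t,x)\mapsto\Big(\fint_{t/2}^{2t}\fint_{B(x,t)}|s^{-r}F(s,y)|^2\,dy\,ds\Big)^{1/2}\Big\|_{L^p(dx\,dt/t)}.
\end{align*}
Let $\ZZ$ be the space of Schwartz functions with all moments zero, so that $\ZZ'$ is the space of tempered distributions modulo polynomials.
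To $X^\bp$ corresponds a smoothness space $\bX^\bp\subset\ZZ'$.
It is the Triebel--Lizorkin space $\dot F^{p,2}_\theta$ if $X=T$ and $\alpha=0$, and the Besov space $\dot B^{p,p}_r$ otherwise.
We put $\bX_D^\bp=\PP\bX^\bp$.

Let $\beta(t)=\min(t,t^{-1})$.
For $N>0$, the class $\Psi_N$ consists of the holomorphic functions on $S_\mu$ with $|\psi(z)|\lesssim\beta(|z|)^N$, and $\Psi_\infty=\bigcap_N\Psi_N$.
A function is \emph{nondegenerate} if it does not vanish identically on either half of $S_\mu$.
Write $\QQ_\psi f(t)=\psi(tDB)f$.
For a nondegenerate $\psi\in\Psi_\infty$, the \emph{adapted space} is
\[
\XX^\bp_{DB}=\{f\in\HH:\QQ_\psi f\in X^\bp\},\qquad\nm f_{\XX^\bp_{DB}}=\nm{\QQ_\psi f}_{X^\bp}.
\]
The choice of $\psi$ is immaterial (Corollary \ref{cor:adapted}).
The \emph{identification region} $I(\bX,DB)$ is the set of finite exponents for which the quasinorms of $\XX^\bp_{DB}$ and $\XX^\bp_D$ are equivalent on $\HH$.

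\subsection{Classification of solutions}

We consider two situations, each with its own space $\bY$ of boundary data.
\begin{enumerate}[(A)]
\item $p\le2$ and $\theta<0$. Here $\bY$ is any completion of $\XX^\bp_{DB}$.
\item $p>2$, $\theta>-1$, $r<0$, and $\ph\in I(\bX,DB^*)$.
If $\bp$ is finite, the last condition may be replaced by $\bp\in I(\bX,DB)$.
Here $\bY=\bX^\bp_D$.
\end{enumerate}
When $\bp$ is infinite, limits and continuity in $\bY$ refer to the weak-star topology.
We prove in Proposition \ref{prop:Y} that $\XX^\bp_{DB}$ is dense in $\bY$, with equivalent quasinorms, and that the functional calculus extends continuously to $\bY$.
This defines the spectral subspace $\bY^+=\chi^+(DB)\bY$ and the extended Cauchy operator $\bC^+$.

For a solution $F$, the identity $F=\bC^+F_0$ means that $F(t)=\bC^+F_0(t)$ for every $t>0$.
In case (A) this includes the assertion that $F(t)\in\XX^\bp_{DB}$, and in case (B) it is an identity in $\ZZ'$.

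\begin{thm}[Amenta--Auscher]\label{thm:main}
Suppose that \textup{(A)} or \textup{(B)} holds.
\begin{enumerate}[(i)]
\item For every $F_0\in\bY^+$ there is a solution $F=\bC^+F_0$ with $\nm F_{X^\bp}\lesssim\nm{F_0}_\bY$.
Moreover
\[
\lim_{t\to0}F(t)=F_0\quad\text{and}\quad\lim_{t\to\infty}F(t)=0\qquad\text{in }\bY.
\]
In particular, in case \textup{(B)} we have $F(t)\to0$ in $\ZZ'$ as $t\to\infty$.
\item Let $F\in X^\bp$ be a solution.
In case \textup{(B)}, assume also that $F(t)_\parallel\to0$ in $\ZZ'$ as $t\to\infty$.
Then $F=\bC^+F_0$ for exactly one $F_0\in\bY^+$, and $\nm{F_0}_\bY\lesssim\nm F_{X^\bp}$.
\end{enumerate}
\end{thm}

Cases (A) and (B) are \cite[Theorems 6.8 and 6.9]{AA}.
The version stated in the introduction there, \cite[Theorem 1.10]{AA}, is the case $1<p<\infty$, $-1<\theta<0$, $\bp\in I(\bX,DB)$, with $\bY=\bX^\bp_D$.

\subsection{The method and its relation to earlier work}

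The proof in \cite{AA} has three substantial parts.
We replace each of them using the weighted resolvent estimate of Lemma \ref{lem:res}.

First, the theory of adapted spaces is developed in \cite{AA} through atomic decompositions, interpolation and duality.
We instead obtain a bound which is pointwise in $x$, and sum a geometric series.
This treats all exponents, and both $T$ and $Z$, at once.

Second, for $p>2$ the Cauchy operator is estimated in \cite[Theorem 5.26]{AA} through difference characterisations, separately for Sobolev, $\mathrm{BMO}$-Sobolev, H\"older and Besov data.
We write $f=a(t)+tDb(t)$ with $a,b\in X^\bp$, a decomposition which does not involve $B$, and apply Lemma \ref{lem:res}.

Third, the converse direction in \cite{AA} requires slice spaces, an adapted class of test functions, and different arguments for $p\le2$ and $p>2$.
We observe that every slice $F(t)$ lies in one weighted Hilbert space $W$, and that $\varphi(DB)$ is bounded on $W$ when $\varphi$ vanishes to high order at $0$.
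The equation can then be integrated in $W$.
The difference between $F$ and the Cauchy extension of its trace turns out to be a polynomial in $t$, and hence zero.

Several ingredients come from earlier work.
Conjugating a resolvent by a weight is the method of Combes and Thomas \cite{CT}; it is the weighted form of the off-diagonal estimates in \cite{AKM}.
The use of change of aperture to exploit off-diagonal decay follows Hyt\"onen, van Neerven and Portal \cite{HNP}, and the operators $\QQ_\psi$ and $\SSS_\varphi$ are those of Auscher, McIntosh and Russ \cite{AMR}.
From \cite{AAx,AS,AM,AA} we take the following ideas: integrating a solution against the semigroup, constructing the trace by a contraction operator, approximating the exponential by resolvents, and the duality between $\bp$ and $\ph$.
The Hardy operators of Section \ref{sec:fs} are related to the model operators of Auscher, Hou, Lorist and Ros\'en \cite{AHLR}.
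Auscher and Egert have since given other uniqueness arguments for Dirichlet and regularity problems \cite{AE1}, and a second order treatment of block coefficients \cite{AE2}.
We know of no proof of Theorem \ref{thm:main} other than that of \cite{AA}.

No result of \cite{AA} is used below.
We rely on the $L^2$ functional calculus of $DB$, on Caccioppoli's inequality, and on classical facts about the spaces $X^\bp$ and $\bX^\bp$, none of which involve $B$.
Each is stated where it is needed.

\subsection{Summary and notation}

Sections \ref{sec:fs} and \ref{sec:op} contain the preliminaries on function spaces and operators.
Section \ref{sec:ad} treats the adapted spaces and the Cauchy operator, and Theorem \ref{thm:main} is proven in Section \ref{sec:cl}.

From now on we abbreviate $X=X^\bp$, $\XX=\XX^\bp_{DB}$ and $\XX^+=\XX\cap\HH^+$.
Pairings on $\R^{1+n}_+$ and the space $L^2(\R^{1+n}_+)$ are taken with respect to $dx\,dt/t$.
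We put $\Omega_\ell=[1/\ell,\ell]\times B(0,\ell)$ for $\ell\ge1$.
In Sections \ref{sec:fs}--\ref{sec:ad} the exponent $\bp$ is arbitrary unless we say otherwise.

\section{Function Space Preliminaries}\label{sec:fs}

\subsection{Classical results}

We use the following facts, where $\Phi_t=t^{-n}\Phi(\cdot/t)$.
\begin{enumerate}[(F1)]
\item For $\Phi\in\ZZ$ and $f\in\ZZ'$ we have $\nm{\Phi_t*f}_{X^\bp}\lesssim\nm f_{\bX^\bp}$.
The two sides are comparable if $\hat\Phi$ has no zeros in $\R^n\setminus\{0\}$.
Consequently, a Fourier multiplier which is smooth away from $0$ and homogeneous of degree $d$ is bounded from $\bX^\bp$ to $\bX^{\bp-d}$.
\item If $\bp$ is finite, then $\ZZ$ is dense in $\bX^\bp$.
If $p>2$, then $\bX^\bp$ is the dual of $\bX^{\bp'}$ and $X^\bp$ is the dual of $X^{\bp'}$, and
\[
\nm F_{X^\bp}\simeq\sup\Big\{\iint|F||G|\,\frac{dx\,dt}t:\nm G_{X^{\bp'}}\le1\Big\}.
\]
\item For $0<p<\infty$, replacing the cone $|x-y|<t$ by $|x-y|<\lambda t$ in the definition of $\nm F_{T^\bp}$ gives a quantity bounded by $C\max(\lambda^{n/2},\lambda^{n/p})\nm F_{T^\bp}$, for all $\lambda>0$.
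\end{enumerate}
Fact (F1) is the continuous Littlewood--Paley characterisation \cite{Ull,BT}; see \cite{ABH,Haa} for it in the present language, and note that $T^\bp=Z^\bp$ when $\alpha>0$.
For (F2) see \cite{Tri,FJ,CMS}; the $Z$-spaces are weighted $\ell^p$ sums of $L^2$ spaces over Whitney cubes, so their duality is that of sequence spaces.
Fact (F3) is the sharp change of aperture \cite{Aus}.

We fix $\Phi$ by $\hat\Phi(\xi)=c\,e^{-|\xi|-1/|\xi|}$, with $c>0$ chosen so that $\int_0^\infty\hat\Phi(t\xi)^2\,dt/t=1$.
For $p>2$, the pairing of $f\in\bX^\bp$ and $g\in\bX^{\bp'}$ is
\begin{equation}\label{eq:pair}
\langle f,g\rangle=\iint(\Phi_t*f,\Phi_t*g)\,\frac{dx\,dt}t.
\end{equation}
In particular it agrees with the $L^2$ inner product when $f,g\in L^2$.

\subsection{Local norms}

For a measurable function $h\ge0$ on $\R^{1+n}_+$ and $j,k\in\Z$, put
\[
h_k(x)=\Big(\int_{2^k}^{2^{k+1}}h(t,x)^2\,\frac{dt}t\Big)^{1/2},\qquad
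\sigma_jh(t,x)=h_{k+j}(x)\quad(2^k\le t<2^{k+1}).
\]
If $X$ is a tent space with infinite exponent (we then write $X=T^\infty$), let
\[
|h|_X=\sup_{x\in\R^n,\,J\in\Z}2^{-J\alpha}\Big(\fint_{B(x,2^J)}\sum_{k<J}(2^{-k\theta}h_k)^2\Big)^{1/2}.
\]
Otherwise let $|h|_X$ be the quasinorm of $(2^{-kr}h_k)_{k\in\Z}$ in $L^p(\R^n:\ell^2)$ for tent spaces, and in $L^p(\R^n:\ell^p)$ for $Z$-spaces.
The functional $|\cdot|_X$ is monotone and has the Fatou property, and its power $\min(1,p)$ is countably subadditive.
With
\[
A_\lambda F(t,x)=\Big(\fint_{B(x,\lambda t)}|F(t,y)|^2\,dy\Big)^{1/2},
\]
Fubini's theorem and a covering argument give $\nm F_X\simeq|A_1F|_X$.

\begin{lem}[Shifts and apertures]\label{lem:shift}
There is $C=C(n,\bp)$ with the following properties.
\begin{enumerate}[(i)]
\item For $j\in\Z$ we have $|\sigma_jh|_X\lesssim2^{C|j|}|h|_X$. Unless $X=T^\infty$, we have $|\sigma_jh|_X\lesssim2^{jr}|h|_X$.
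\item For $j\ge0$ we have $|A_{2^j}F|_X\lesssim2^{Cj}\nm F_X$. If $p\le2$, then $|A_{2^j}F|_X\lesssim\nm F_X$ uniformly in $j\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is a shift of the index $k$; for $T^\infty$ and $j>0$ one also replaces $J$ by $J+j$.

For tent spaces with finite exponent, (ii) is (F3).
For $T^\infty$ it follows from Fubini's theorem on enlarging the ball by a factor $2^{j+2}$.
For $Z$-spaces let $g_k=\int_{2^k}^{2^{k+1}}|F(t)|^2\,dt/t$.
Uniformly in $j$ and $k$,
\[
\nm{(A_{2^j}F)_k}_{L^p}\simeq\Big(\sum_Q|Q|\Big(\fint_Qg_k\Big)^{p/2}\Big)^{1/p},
\]
where $Q$ runs over the dyadic cubes of side $2^{k+j}$ (with a supremum if $p=\infty$).
Doubling the side multiplies the right hand side by at most a constant.
If $p\le2$, halving the side does not increase it, by Jensen's inequality.
\end{proof}

Fix an integer $M>C+n$.
For $(t,x)\in\R^{1+n}_+$ we define the \emph{local norms}
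\[
\nm f_{t,x}=\Big(t^{-n}\int_{\R^n}|f(y)|^2\Big(1+\frac{|x-y|}t\Big)^{-2M}dy\Big)^{1/2},\qquad F^*(t,x)=\nm{F(t)}_{t,x}.
\]
Comparing the weights gives
\begin{equation}\label{eq:scales}
\nm f_{t,x}\le\beta(s/t)^{-M}\nm f_{s,x}\qquad(s,t>0).
\end{equation}
Let $W$ be the Hilbert space with norm $\nm\cdot_{1,0}$.
It contains $L^2$ densely and embeds in the tempered distributions.

\begin{lem}[Local norms]\label{lem:local}
Fix an integer $K>C$. Then:
\begin{enumerate}[(i)]
\item $|F^*|_X\simeq\nm F_X$;
\item $(F^*)_k(x)\lesssim2^{k\gamma}\nm F_X$ for all $k\in\Z$ and $x\in\R^n$;
\item the function $(t,x)\mapsto\int_0^\infty\beta(s/t)^Kh(s,x)\,ds/s$ has $|\cdot|_X$-quasinorm $\lesssim|h|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A_1F\lesssim F^*\lesssim\sum_{j\ge0}2^{j(n/2-M)}A_{2^j}F$, which gives (i).
Since $(F^*)_k(x)\simeq(F^*)_k(x')$ for $|x-x'|\le2^k$, part (ii) follows from (i) by keeping only the index $k$ and the ball $B(x,2^k)$ in $|F^*|_X$.
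The function in (iii) is bounded by a multiple of $\sum_{j\in\Z}2^{-K|j|}\sigma_jh$.
\end{proof}

By (i), a family of operators indexed by $t$ which is bounded for $\nm\cdot_{t,x}$, uniformly in $(t,x)$, acts boundedly on $X$.

\subsection{Hardy inequalities}

\begin{lem}\label{lem:hardy}
Let $G\in X$.
\begin{enumerate}[(i)]
\item If $p\le2$ and $\theta<0$, then $\big\|\int_t^\infty|G(s)|\,\frac{ds}s\big\|_X\lesssim\nm G_X$.
\item If $p>2$ and $\theta>-1$, then $\big\|\frac1t\int_0^t|G(s)|\,ds\big\|_X\lesssim\nm G_X$.
\item If $r<0$, then $\big|\int_t^\infty G^*(s,\cdot)\,\frac{ds}s\big|_X\lesssim\nm G_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $2^k\le t<2^{k+1}$ and $2^{k+j}\le s<2^{k+j+1}$, then $t\le2^{1-j}s\le4t$.
Hence the inequalities of Cauchy--Schwarz and Minkowski give
\[
A_1\Big(\int_t^\infty|G(s)|\,\frac{ds}s\Big)\lesssim\sum_{j\ge0}\sigma_j(A_{2^{1-j}}G).
\]
By Lemma \ref{lem:shift}, the $j$-th term has quasinorm $\lesssim2^{j\theta}\nm G_X$.

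(ii) Part (i) applies to $\ph=(q,-\theta-1)$, and $(\bp+1)'=\ph$.
By (F2), the adjoint operator $G\mapsto\int_0^t|G(s)|\,ds/s$ is bounded on $X^{\bp+1}$.
Apply it to $sG(s)$.

(iii) The integral is bounded by a multiple of $\sum_{j\ge0}\sigma_jG^*$, so Lemma \ref{lem:shift}(i) suffices unless $X=T^\infty$.
In that case fix $x$ and $J$, and split the integral at $s=2^J$.
Since $\theta\le r<0$,
\[
\sum_{k<J}\Big(2^{-k\theta}\sum_{k\le j<J}(G^*)_j\Big)^2\lesssim\sum_{j<J}\big(2^{-j\theta}(G^*)_j\big)^2,
\]
which controls the part $s<2^J$.
The part $s>2^J$ is pointwise $\lesssim2^{Jr}\nm G_X$ by Lemma \ref{lem:local}(ii), and $2^{-J\alpha}2^{Jr}(\sum_{k<J}2^{-2k\theta})^{1/2}\lesssim1$.
\end{proof}

\section{Operator Theoretic Preliminaries}\label{sec:op}

\subsection{Functional calculus on $L^2$}

The following theorem, which is needed even to state Theorem \ref{thm:main}, is proven in \cite{AKM}; see also \cite[\S3]{AAM}.

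\begin{thm}[Axelsson--Keith--McIntosh]
Give $DB$ the domain $\{f\in L^2:DBf\in L^2\}$.
Then $(DB)^*=B^*D$ and $L^2=\HH\oplus\mathcal N(DB)$.
There are angles $0<\nu<\mu<\pi/2$ such that $(1+\lambda DB)^{-1}$ is bounded on $L^2$ uniformly in $\lambda\in\C\setminus S_\nu$, and $DB$ has a bounded $H^\infty(S_\mu)$ functional calculus on $\HH$.
\end{thm}

We choose angles which also work for $DB^*$.
For $\eta\in H^\infty=H^\infty(S_\mu)$ we extend $\eta(DB)$ by zero on $\mathcal N(DB)$, and similarly for $DB^*$ and $B^*D$.
If $\varphi\in\Psi_\varepsilon$ for some $\varepsilon>0$, then
\begin{equation}\label{eq:cauchy}
\varphi(tDB)=\frac1{2\pi i}\int_{\partial S_\nu}\varphi(z)\Big(1-\frac tzDB\Big)^{-1}\frac{dz}z.
\end{equation}
We use two standard consequences of the bounded calculus \cite{McI}.
Bounded pointwise convergence of functions implies strong convergence of operators.
Also, for $\varphi\in\Psi_\varepsilon$ the operators
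\[
\QQ_\varphi\colon L^2\to L^2(\R^{1+n}_+),\qquad
\SSS_\varphi\colon L^2(\R^{1+n}_+)\to\HH,\quad\SSS_\varphi G=\int_0^\infty\varphi(sDB)G(s)\,\frac{ds}s,
\]
are bounded, the integral converging weakly.
With $\tilde\eta(z)=\overline{\eta(\bar z)}$ we have $\eta(DB)^*=\tilde\eta(B^*D)$.
Finally, the corresponding identities for resolvents give
\begin{equation}\label{eq:sim}
\varphi(B^*D)B^*=B^*\varphi(DB^*),\qquad D\eta(B^*D)g=\eta(DB^*)Dg\quad(g\in\mathcal D(D)).
\end{equation}

\subsection{Functional calculus in local norms}

\begin{lem}[Weighted resolvent estimate]\label{lem:res}
Let $\lambda\in\C\setminus S_\nu$, $\lambda\ne0$, and let $a\in L^2$, $b\in\mathcal D(D)$.
Then for all $(t,x)\in\R^{1+n}_+$,
\[
\nm{(1+\lambda DB)^{-1}(a+\lambda Db)}_{t,x}\lesssim\Big(1+\frac{|\lambda|}t\Big)^M\big(\nm a_{t,x}+\nm b_{t,x}\big).
\]
\end{lem}

\begin{proof}
Let $u=(1+\lambda DB)^{-1}(a+\lambda Db)$.
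By accretivity there is $b'\in\HH$ with $\PP Bb'=\PP b$ and $\nm{b'}_2\lesssim\nm b_2$.
Then $Db=DBb'$, so $u=b'+(1+\lambda DB)^{-1}(a-b')$ and
\begin{equation}\label{eq:L2res}
\nm u_2\lesssim\nm a_2+\nm b_2.
\end{equation}
Now let $\tau=\max(t,|\lambda|)$ and $w(y)=(1+\varepsilon|x-y|/\tau)^{-M}$, with $0<\varepsilon<1$.
The commutator $[D,w]$ is multiplication by a matrix of size $\lesssim\varepsilon Mw/\tau$, and
\[
(1+\lambda DB)(wu)=wa+\lambda[D,w](Bu-b)+\lambda D(wb).
\]
Applying \eqref{eq:L2res} to this equation yields
\[
\nm{wu}_2\lesssim\nm{wa}_2+\nm{wb}_2+\varepsilon M(\nm{wu}_2+\nm{wb}_2).
\]
As $wu\in L^2$, we can fix $\varepsilon$ small and absorb the term $\varepsilon M\nm{wu}_2$.
It remains to note that $1\le w(y)(1+|x-y|/t)^M\lesssim(\tau/t)^M$.
\end{proof}

Inserting the case $b=0$ into \eqref{eq:cauchy} gives
\begin{equation}\label{eq:fc}
\nm{\varphi(tDB)f}_{t,x}\lesssim[\varphi]\,\nm f_{t,x},\qquad
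[\varphi]:=\int_{\partial S_\nu}|\varphi(z)|\Big(1+\frac1{|z|}\Big)^M\frac{|dz|}{|z|}.
\end{equation}
Thus $(1+iDB)^{-1}$, and each $\varphi(DB)$ with $[\varphi]<\infty$, extends to a bounded operator on $W$.
Algebraic identities between these operators persist on $W$ by density.

Call an integer $N$ \emph{admissible} for $\bp$ if $N>2M+K+|\gamma|+2$.
For such $N$, and for $\psi,\varphi\in\Psi_N$ and $\eta\in H^\infty$, the inequality $\beta(|z|)\beta(s|z|)\le\beta(s)$ gives
\begin{equation}\label{eq:orth}
[\psi\,\eta\,\varphi(s\,\cdot)]\lesssim\nm\eta_\infty\int_0^\infty\beta(v)^{N-M}\beta(sv)^N\,\frac{dv}v\lesssim\nm\eta_\infty\,\beta(s)^{N-M-1}.
\end{equation}

\section{Adapted Besov--Hardy--Sobolev Spaces}\label{sec:ad}

\subsection{Equivalent quasinorms and functional calculus}

\begin{prop}[Compositions]\label{prop:comp}
Let $N$ be admissible, $\psi,\varphi\in\Psi_N$ and $\eta\in H^\infty$.
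Then for all $G\in X\cap L^2(\R^{1+n}_+)$,
\[
\nm{\QQ_\psi\eta(DB)\SSS_\varphi G}_X\lesssim\nm\eta_\infty\nm G_X.
\]
\end{prop}

\begin{proof}
By \eqref{eq:fc}, \eqref{eq:orth} and \eqref{eq:scales},
\[
\nm{\psi(tDB)\eta(DB)\SSS_\varphi G}_{t,x}\lesssim\nm\eta_\infty\int_0^\infty\beta(s/t)^{N-2M-1}G^*(s,x)\,\frac{ds}s.
\]
Now apply parts (i) and (iii) of Lemma \ref{lem:local}.
\end{proof}

\begin{cor}\label{cor:adapted}
Let $N$ be admissible, $\psi\in\Psi_N$ and $\eta\in H^\infty$.
\begin{enumerate}[(i)]
\item We have $\nm{\QQ_\psi f}_X\lesssim\nm f_\XX$ for $f\in\HH$, with equivalence if $\psi$ is nondegenerate.
\item The operators $\SSS_\psi\colon X\cap L^2(\R^{1+n}_+)\to\XX$ and $\eta(DB)\colon\XX\to\XX$ are bounded, the second with norm $\lesssim\nm\eta_\infty$.
\item If $\bp$ is finite and $\eta_\ell\to0$ boundedly and pointwise, then $\eta_\ell(DB)f\to0$ in $\XX$ for all $f\in\XX$.
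\item We have $\XX^\bp_D=\HH\cap\bX^\bp$, with equivalent quasinorms.
\end{enumerate}
\end{cor}

\begin{proof}
For nondegenerate $\psi$, let $\varphi=(c_+\chi^++c_-\chi^-)\tilde\psi$ with $c_\pm^{-1}=\int_0^\infty|\psi(\pm s)|^2\,ds/s$.
Then $\int_0^\infty\varphi(sz)\psi(sz)\,ds/s=1$ for real $z\neq0$, hence on $S_\mu$, and so
\begin{equation}\label{eq:calderon}
f=\SSS_\varphi\QQ_\psi f\qquad(f\in\HH).
\end{equation}
Parts (i) and (ii) follow from this and Proposition \ref{prop:comp}.

For (iii), take $\psi\in\Psi_\infty$ nondegenerate.
By \eqref{eq:fc},
\[
(\QQ_{\psi^2}\eta_\ell(DB)f)^*(t,x)\lesssim[\psi\,\eta_\ell(\cdot/t)]\,(\QQ_\psi f)^*(t,x).
\]
The first factor on the right is uniformly bounded and tends to $0$ for each $t$, so dominated convergence applies.

For (iv), let $\psi(z)=c\,e^{\mp(z+1/z)}$ for $\pm\operatorname{Re}z>0$.
Then $\psi(tD)f=\Phi_t*f$ for $f\in\HH$, and we use (F1).
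\end{proof}

From now on we fix $N$ such that $N-1$ is admissible for $\bp$ and, if $p>2$, also for $\ph$.
We fix the function
\begin{equation}\label{eq:phi}
\phi(z)=\frac{2^N}{(N-1)!}\,z^Ne^{-z}\chi^+(z)\in\Psi_N,\qquad\text{so that}\quad\int_0^\infty\phi(sz)e^{-sz}\,\frac{ds}s=\chi^+(z).
\end{equation}

\subsection{The Cauchy operator}

\begin{prop}[Cauchy estimate, $p\le2$]\label{prop:small}
If $p\le2$ and $\theta<0$, then $\nm{C^+f}_X\lesssim\nm f_\XX$ for all $f\in\XX^+$.
\end{prop}

\begin{proof}
For $\operatorname{Re}z>0$ we have $e^{-tz}=2^{-N}\int_t^\infty(1-t/s)^{N-1}\phi(sz)\,ds/s$.
Hence, almost everywhere,
\[
|C^+f(t)|\le\int_t^\infty|\QQ_\phi f(s)|\,\frac{ds}s.
\]
Apply Lemma \ref{lem:hardy}(i) and Corollary \ref{cor:adapted}(i).
\end{proof}

The next result needs no assumption on identification regions.

\begin{prop}[Cauchy estimate, $p>2$]\label{prop:large}
Suppose that $p>2$, $\theta>-1$ and $r<0$, and let $f\in\HH\cap\bX^\bp$.
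Then $\nm f_\XX\lesssim\nm f_{\bX^\bp}$.
If also $f\in\HH^+$, then $\nm{C^+f}_X\lesssim\nm f_{\bX^\bp}$.
\end{prop}

\begin{proof}
\textbf{Step 1: Splitting the data.}
Let $G(s)=\Phi_s*f$, and let $\Theta=D(-\Delta)^{-1}(\Phi*\Phi)$, a matrix-valued kernel with entries in $\ZZ$.
Since $f\in\HH$, we have $sD(\Theta_s*f)=\Phi_s*G(s)$.
Therefore, for every $t>0$,
\[
f=a(t)+tDb(t),\qquad a(t)=\int_t^\infty\Phi_s*G(s)\,\frac{ds}s,\qquad b(t)=\frac1t\int_0^t\Theta_s*f\,ds,
\]
with $a(t)\in L^2$ and $b(t)\in\mathcal D(D)$.
Lemma \ref{lem:hardy}(ii) and (F1) give $\nm b_X\lesssim\nm f_{\bX^\bp}$.
If $|x-y|<t\le s$, then $|\Phi_s*G(s)(y)|\lesssim G^*(s,x)$ by the Cauchy--Schwarz inequality.
Thus $A_1a(t,x)\lesssim\int_t^\infty G^*(s,x)\,ds/s$, and Lemma \ref{lem:hardy}(iii) and (F1) give $\nm a_X\lesssim\nm f_{\bX^\bp}$.

\textbf{Step 2: The resolvent.}
Let $R_t=(1+itDB)^{-1}$.
Lemma \ref{lem:res} with $\lambda=it$ gives $\nm{R_tf}_{t,x}\lesssim a^*(t,x)+b^*(t,x)$, so
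\begin{equation}\label{eq:Rt}
\nm{t\mapsto R_tf}_X\lesssim\nm f_{\bX^\bp}.
\end{equation}
For $\psi\in\Psi_N$ we have $\psi(tDB)f=((1+iz)\psi)(tDB)R_tf$.
By \eqref{eq:fc} and \eqref{eq:Rt}, $\nm{\QQ_\psi f}_X\lesssim\nm f_{\bX^\bp}$.
This proves the first claim.

\textbf{Step 3: The semigroup.}
The function $\omega=(1+iz)^{-1}$ is a local coordinate near $z=0$.
Let $P$ be the Taylor polynomial of degree $N$ of $\omega^{-N}e^{-z}$ in the variable $\omega$ at $\omega=1$.
Then $\psi(z):=\chi^+(z)(e^{-z}-\omega^NP(\omega))$ belongs to $\Psi_N$, and for $f\in\HH^+$,
\[
C^+f(t)=R_t^{N-1}P(R_t)\,R_tf+\QQ_\psi f(t).
\]
The operators $R_t^{N-1}P(R_t)$ are uniformly bounded for $\nm\cdot_{t,x}$ by Lemma \ref{lem:res}.
So Step 2 controls both terms.
\end{proof}

\subsection{Duality and completions}

\begin{prop}[The space of boundary data]\label{prop:Y}
Suppose that \textup{(A)} or \textup{(B)} holds.
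\begin{enumerate}[(i)]
\item In case \textup{(B)}, $\XX=\HH\cap\bX^\bp$ with equivalent norms.
\item Every $F_0\in\bY$ is the limit in $\bY$ of a sequence $f_\ell\in\XX$ with $\nm{f_\ell}_\XX\lesssim\nm{F_0}_\bY$.
\item For $\eta\in H^\infty$, the operator $\eta(DB)$ has a unique continuous extension from $\XX$ to $\bY$, with norm $\lesssim\nm\eta_\infty$.
If $\eta_\ell\to0$ boundedly and pointwise, then $\eta_\ell(DB)F_0\to0$ in $\bY$ for all $F_0\in\bY$.
\item For $F\in X$, the functions $\SSS_\phi(\one_{\Omega_\ell}F)$ belong to $\XX^+$, have quasinorm $\lesssim\nm F_X$, and converge in $\bY$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Identification.}
If $\bp\in I(\bX,DB)$, then (i) is Corollary \ref{cor:adapted}(iv).
Suppose instead that $\ph\in I(\bX,DB^*)$.
By Corollary \ref{cor:adapted}(iv) this means that
\begin{equation}\label{eq:hyp}
\nm h_{\XX^{\ph}_{DB^*}}\simeq\nm h_{\bX^{\ph}}\qquad(h\in\HH).
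\end{equation}
Let $\varphi\in\Psi_N$ and $g\in\ZZ$, and put $\varphi_1(z)=\tilde\varphi(z)/z\in\Psi_{N-1}$.
By \eqref{eq:sim}, $\varphi(tDB)^*g=tB^*\varphi_1(tDB^*)Dg$.
Corollary \ref{cor:adapted}(i) for $DB^*$, \eqref{eq:hyp} and (F1) then give
\begin{equation}\label{eq:dual}
\nm{\varphi(tDB)^*g}_{X^{\bp'}}\lesssim\nm{\varphi_1(tDB^*)Dg}_{X^{\ph}}\lesssim\nm{Dg}_{\bX^{\ph}}\lesssim\nm g_{\bX^{\bp'}}.
\end{equation}
For $f\in\XX$, \eqref{eq:calderon} and \eqref{eq:dual} yield
\[
|\langle f,g\rangle|=|\langle\QQ_\psi f,\varphi(tDB)^*g\rangle|\lesssim\nm f_\XX\nm g_{\bX^{\bp'}}.
\]
Hence $\nm f_{\bX^\bp}\lesssim\nm f_\XX$ by (F2).
The converse estimate is in Proposition \ref{prop:large}.

\textbf{Step 2: Finite exponents.}
The space $\XX$ is norm dense in $\bY$.
In case (A) this holds by definition, and in case (B) it holds because $\XX\supset\PP\ZZ$.
This gives (ii), and (iii) follows from Corollary \ref{cor:adapted}(ii) and (iii).
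The first two assertions of (iv) follow, for all exponents, from Corollary \ref{cor:adapted}(ii) and $\chi^+\phi=\phi$.
The convergence in (iv) follows because $\one_{\Omega_\ell}F\to F$ in $X$.

\textbf{Step 3: Infinite exponents.}
The space $\bY=\{f\in\bX^\bp:\PP f=f\}$ is weak-star closed, and a bounded sequence converges weak-star as soon as it converges against each $g\in\ZZ$.
For (ii), let
\[
f_\ell=\PP\int_0^\infty\Phi_t*(\one_{\Omega_\ell}\Phi_t*F_0)\,\frac{dt}t\in\HH,\qquad\text{so that}\quad
\langle f_\ell,g\rangle=\iint_{\Omega_\ell}(\Phi_t*F_0,\Phi_t*\PP g)\,\frac{dx\,dt}t.
\]
By (F1), (F2) and \eqref{eq:pair}, we get $\nm{f_\ell}_{\bX^\bp}\lesssim\nm{F_0}_{\bX^\bp}$ and $f_\ell\to\PP F_0=F_0$.
For (iv), note that
\[
\langle\SSS_\phi(\one_{\Omega_\ell}F),g\rangle=\langle\one_{\Omega_\ell}F,\phi(tDB)^*g\rangle,
\]
which converges by \eqref{eq:dual}, (F2) and dominated convergence.

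For (iii), put $U_\eta g=\PP\,\eta(DB)^*g$ for $g\in\ZZ$.
By \eqref{eq:sim} we have $U_\eta g=(-\Delta)^{-1}D\,\tilde\eta(DB^*)Dg$ in $\ZZ'$.
So (F1), \eqref{eq:hyp} and Corollary \ref{cor:adapted}(ii) give
\[
\nm{U_\eta g}_{\bX^{\bp'}}\lesssim\nm{\tilde\eta(DB^*)Dg}_{\XX^{\ph}_{DB^*}}\lesssim\nm\eta_\infty\nm g_{\bX^{\bp'}}.
\]
Thus $U_\eta$ extends boundedly to $\bX^{\bp'}$.
Its adjoint is weak-star continuous on $\bX^\bp$, and agrees with $\eta(DB)$ on $\XX$ by \eqref{eq:pair}.
By (ii), this adjoint preserves $\bY$ and is the only continuous extension.
Finally, Corollary \ref{cor:adapted}(iii) for $DB^*$ and $\ph$ shows that $U_{\eta_\ell}g\to0$ in $\bX^{\bp'}$, which gives the last claim of (iii).
\end{proof}

By density the extended calculus is multiplicative.
So $\bY^+$ is the set of fixed points of $\chi^+(DB)$, and it is closed in $\bY$.
Applying $\chi^+(DB)$ to the sequence in (ii), we may take $f_\ell\in\XX^+$ when $F_0\in\bY^+$.

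\section{Classification of Solutions}\label{sec:cl}

Throughout this section we assume (A) or (B).
In both cases $\gamma<0$.

\subsection{Basic properties of solutions}

A solution $F$ is the conormal gradient of a weak solution $u$ of an elliptic system with $t$-independent coefficients \cite[\S3]{AAM}, and $\partial_tu$ solves the same system.
Caccioppoli's inequality and the Sobolev embedding in $t$ give the following standard facts (see \cite[\S5]{AM}): each $\partial_t^kF$ is a solution, and
\[
t^{2k}\int_{B(x,t)}|\partial_t^kF(t,y)|^2\,dy\lesssim_k\int_{t/2}^{2t}\int_{B(x,2t)}|F(s,y)|^2\,\frac{dy\,ds}s.
\]
Summing over a covering of $\R^n$ by balls of radius $t$, we obtain
\begin{equation}\label{eq:interior}
t^k\nm{\partial_t^kF(t)}_{t,x}\lesssim_k\Big(\int_{t/2}^{2t}F^*(s,x)^2\,\frac{ds}s\Big)^{1/2}.
\end{equation}

\begin{lem}[Size of slices]\label{lem:size}
If $F\in X$ is a solution, then $F\in C^\infty(\R_+:W)$, and
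\[
F^*(t,x)\lesssim t^\gamma\nm F_X,\qquad\nm{F(t)}_W\lesssim\beta(t)^{-M-|\gamma|}\nm F_X.
\]
In case \textup{(A)} we also have $\nm{F(t)}_2\lesssim t^{\gamma+n/2}\nm F_X$, where $\gamma+n/2<0$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{eq:interior}, Lemma \ref{lem:local}(ii) and \eqref{eq:scales}.
In case (A), \eqref{eq:interior} and Lemma \ref{lem:local}(i) also give $\nm{F^*(t,\cdot)}_{L^p}\lesssim t^\theta\nm F_X$.
Hence
\[
\nm{F(t)}_2^2\simeq\int_{\R^n}F^*(t,x)^2\,dx\lesssim t^{(2-p)\gamma+p\theta}\nm F_X^2=t^{2\gamma+n}\nm F_X^2.\qedhere
\]
\end{proof}

\subsection{The semigroup law and a Liouville theorem}

Write $R=(1+iDB)^{-1}$.
Suppose that $h\in W$ and that the distribution $DBh$ is in $W$.
Then
\begin{equation}\label{eq:commute}
\varphi(DB)DBh=(z\varphi)(DB)h\quad(\varphi\in\Psi_N),\qquad R\,DBh=-i(I-R)h.
\end{equation}
Indeed, these identities hold on $\mathcal D(DB)$.
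Let $\zeta_\ell=\zeta(\cdot/\ell)$ with $\zeta\in C_c^\infty$ equal to $1$ near $0$.
Then $\zeta_\ell h\in\mathcal D(DB)$, and in $W$ we have $\zeta_\ell h\to h$ and $DB(\zeta_\ell h)=\zeta_\ell DBh+[D,\zeta_\ell]Bh\to DBh$.

Define
\[
\rho(z)=z^N(1+iz)^{-2N}\in\Psi_N,\qquad E_\pm(s)=(\rho\,e^{-sz}\chi^\pm)(DB)\quad(\pm s\ge0).
\]
By \eqref{eq:fc}, $E_\pm$ is continuously differentiable with values in $\mathcal L(W)$, and $E_\pm'(s)=-(z\rho\,e^{-sz}\chi^\pm)(DB)$.

\begin{lem}[Semigroup law]\label{lem:law}
If $F\in X$ is a solution, then
\[
\rho(DB)F(t+s)=E_+(s)F(t)\qquad(t>0,\ s\ge0).
\]
\end{lem}

\begin{proof}
By the equation and \eqref{eq:commute}, $E_\pm(s)\partial_tF(t)=E_\pm'(s)F(t)$.
So $E_\pm(s)F(t)$ depends only on $s+t$, and for $s\ge0$,
\[
E_+(0)F(t+s)=E_+(s)F(t),\qquad E_-(0)F(t)=E_-(-s)F(t+s).
\]
By \eqref{eq:fc},
\[
\nm{E_-(-s)}_{\mathcal L(W)}\lesssim\int_0^\infty v^{N-M}e^{-sv\cos\nu}\,\frac{dv}v\simeq s^{M-N}.
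\]
Since $N>2M+|\gamma|$, Lemma \ref{lem:size} shows that $E_-(-s)F(t+s)\to0$ as $s\to\infty$.
Thus $E_-(0)F(t)=0$ for all $t>0$.
As $\rho(DB)=E_+(0)+E_-(0)$, the lemma follows.
\end{proof}

\begin{lem}[Liouville theorem]\label{lem:liou}
Let $G\in X$ be a solution with $\rho(DB)G(t)=0$ for all $t>0$.
In case \textup{(B)}, assume also that $G(t)_\parallel\to0$ in $\ZZ'$ as $t\to\infty$.
Then $G=0$.
\end{lem}

\begin{proof}
We have $\rho(DB)=R^N(-i(I-R))^N$.
Applying \eqref{eq:commute} to $G,\partial_tG,\dots,\partial_t^{N-1}G$ gives
\[
0=\rho(DB)G(t)=(-1)^NR^{2N}\partial_t^NG(t).
\]
The operator $R$ is injective on $W$, because the distributional identity $(1+iDB)Rh=h$ extends from $L^2$ to $W$.
So $G$ is a polynomial in $t$ with coefficients in $W$.
In case (A) it tends to $0$ at infinity by Lemma \ref{lem:size}, and hence vanishes.

In case (B), the decay assumption forces each coefficient of $G_\parallel$ to vanish in $\ZZ'$.
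So $G_\parallel$ is a polynomial in $(t,x)$.
By Lemma \ref{lem:size},
\[
\int_{|y|<1}|G_\parallel(t,ty)|^2\,dy\lesssim t^{2\gamma}\nm G_X^2\to0\qquad(t\to\infty).
\]
Considering the homogeneous part of top degree, we conclude that $G_\parallel=0$.
The tangential part of the equation now reads $\nabla_x(B_{\perp\perp}G_\perp)=0$.
Thus $B_{\perp\perp}G_\perp$ is a polynomial in $t$ alone.
It is $O(t^\gamma)$ by Lemma \ref{lem:size}, and so it is zero.
Accretivity of $B$ on the fields $(f_\perp,0)\in\HH$ makes $B_{\perp\perp}$ invertible almost everywhere, and therefore $G_\perp=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\

\textbf{Step 1: Construction of solutions.}
Let $F_0\in\bY^+$, and let $(f_\ell)$ be any bounded sequence in $\XX^+$ which converges to $F_0$ in $\bY$.
By Propositions \ref{prop:small}, \ref{prop:large} and \ref{prop:Y}(i), the solutions $C^+f_\ell$ satisfy $\nm{C^+f_\ell}_X\lesssim\nm{f_\ell}_\XX$.
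By Lemma \ref{lem:size}, a subsequence converges weakly in $L^2(I:W)$ for every compact interval $I\subset\R_+$.
The limit $\tilde F$ is a solution.
For fixed $k$ and $x$, the seminorm $G\mapsto(A_1G)_k(x)$ is weakly lower semicontinuous, so the Fatou property gives
\begin{equation}\label{eq:Fbound}
\nm{\tilde F}_X\lesssim\sup_\ell\nm{f_\ell}_\XX.
\end{equation}
By \eqref{eq:interior}, evaluation of a solution at time $t$ is bounded from the norm of $L^2((t/2,2t):W)$ to $W$.
Hence, along the subsequence,
\begin{equation}\label{eq:weak}
C^+f_\ell(t)\to\tilde F(t)\quad\text{weakly in $W$, for every }t>0.
\end{equation}

We claim that $\tilde F=\bC^+F_0$.
By continuity of the extended calculus, $C^+f_\ell(t)\to\bC^+F_0(t)$ in $\bY$.
In case (B), this limit and \eqref{eq:weak} both hold in $\ZZ'$, which proves the claim.
In case (A), $(f_\ell)$ is Cauchy in $\XX$.
So $(C^+f_\ell(t))$ is Cauchy in $\XX$ and, by Proposition \ref{prop:small} and Lemma \ref{lem:size}, also in $\HH$.
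Its limit in $\HH$ is $\tilde F(t)$.
Thus $\QQ_\psi(C^+f_\ell(t))$ is Cauchy in $X$ and converges to $\QQ_\psi(\tilde F(t))$ in $L^2(\R^{1+n}_+)$.
By the Fatou property, $\tilde F(t)\in\XX$ and $C^+f_\ell(t)\to\tilde F(t)$ in $\XX$.
This proves the claim.

We may choose $(f_\ell)$ with $\nm{f_\ell}_\XX\lesssim\nm{F_0}_\bY$, and then \eqref{eq:Fbound} is the estimate in (i).
The two limits in (i) follow from Proposition \ref{prop:Y}(iii), applied to $(e^{-tz}-1)\chi^+$ as $t\to0$ and to $e^{-tz}\chi^+$ as $t\to\infty$.
This proves (i), and the first limit gives the uniqueness of $F_0$ in (ii).

\textbf{Step 2: Construction of the trace.}
Let $F$ be as in (ii), and put $f_\ell=\SSS_\phi(\one_{\Omega_\ell}F)$.
By Proposition \ref{prop:Y}(iv), this sequence is bounded in $\XX^+$ and converges to some $F_0\in\bY^+$ with $\nm{F_0}_\bY\lesssim\nm F_X$.
Let $\tilde F=\bC^+F_0$ be the solution obtained from $(f_\ell)$ in Step 1.

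\textbf{Step 3: Completing the proof.}
Fix $t>0$.
We have
\[
\rho(DB)C^+f_\ell(t)=\int_0^\infty\phi(sDB)E_+(t)(\one_{\Omega_\ell}F)(s)\,\frac{ds}s.
\]
By \eqref{eq:fc}, \eqref{eq:orth} and Lemma \ref{lem:size}, the integrand is bounded in $W$ by a multiple of $\beta(s)^{N-2M-1-|\gamma|}$, uniformly in $\ell$.
We let $\ell\to\infty$, using \eqref{eq:weak} on the left and dominated convergence on the right.
Lemma \ref{lem:law} gives $E_+(t)F(s)=E_+(s)F(t)$, and so
\[
\rho(DB)\tilde F(t)=\int_0^\infty\phi(sDB)E_+(t)F(s)\,\frac{ds}s=\int_0^\infty\phi(sDB)E_+(s)F(t)\,\frac{ds}s.
\]
By \eqref{eq:orth} we have $\int_0^\infty[\rho\,e^{-sz}\chi^+\phi(s\,\cdot)]\,ds/s<\infty$, so we may integrate in $s$ under the Cauchy integral \eqref{eq:cauchy}.
Then \eqref{eq:phi} and Lemma \ref{lem:law} with $s=0$ give
\[
\rho(DB)\tilde F(t)=E_+(0)F(t)=\rho(DB)F(t).
\]
In case (B), both $F(t)_\parallel$ and $\tilde F(t)_\parallel$ tend to $0$ in $\ZZ'$ as $t\to\infty$.
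So Lemma \ref{lem:liou} applies to $F-\tilde F$, and $F=\tilde F=\bC^+F_0$. \qed

\begin{rmk}
In case (B) the identity $F=\bC^+F_0$ is only modulo polynomials in $x$, but it still determines the solution $F\in X$.
Indeed, let $G\in X$ be a solution such that each $G(t)$ is a polynomial.
Since $G^*(t,\cdot)$ is bounded, $G(t)$ is a constant $c(t)$.
Testing $c'(t)=-DBc(t)$ against $\ell^{-n}\zeta_\ell$, where $\int\zeta\neq0$, and letting $\ell\to\infty$ gives $c'=0$.
Then $|c|\lesssim t^\gamma$ for all $t$ forces $c=0$.
Thus $\bC^+$ is an isomorphism from $\bY^+$ onto the space of solutions described in Theorem \ref{thm:main}(ii).
\end{rmk}

\end{document}
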